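\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\partial}
\newcommand{\dAN}{\dim_{\mathrm{AN}}}
\DeclareMathOperator{\asdim}{asdim}

\begin{document}
\title{Assouad--Nagata dimension of graphs of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite graph of hyperbolic groups of asymptotic dimension
at most $n$, with quasiconvex edge groups, has Assouad--Nagata dimension at
most $n+1$. In particular, all free-by-free groups and all ascending HNN
extensions of free groups, of finite rank, have Assouad--Nagata dimension at
most $2$. We also prove the Hurewicz formula for every extension with
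non-elementary hyperbolic kernel, however distorted. In contrast, an HNN
extension along undistorted cyclic subgroups of a finitely presented group of
finite Assouad--Nagata dimension can have infinite dimension.
\end{abstract}
\maketitle

\section{Introduction}

A metric space has asymptotic dimension at most $n$ if at every scale it can
be coloured with $n+1$ colours so that the monochromatic clusters are
uniformly bounded \cite{Gr}. Asking for a bound which is linear in the scale
leads to the Assouad--Nagata dimension. Thus
\[
\asdim G\leq \dAN G
\]
for every finitely generated group $G$. Linear control has consequences of
its own. For instance, it forces the Hilbert space compression of $G$ to
be $1$ \cite{Gal}.

Bell and Dranishnikov showed that a finite graph of groups whose vertex
groups have asymptotic dimension at most $n$ has asymptotic dimension at most
$n+1$ \cite{BD1}, and that asymptotic dimension is subadditive under
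extensions \cite{BD2}. Their arguments do not give linear control, since
vertex groups and kernels may be distorted. Brodskiy, Dydak, Levin and Mitra
\cite{BDLM} proved the extension formula for $\dAN$ when the kernel is
undistorted, and wreath products show that it fails in general
\cite{Now,BDL}. Brodskiy and Higes \cite{BHi} raised the problem of how $\dAN$
behaves under free products, amalgams and HNN extensions, and solved it for
free products. Finiteness of $\dAN$ is also known for polycyclic groups
\cite{HP}, for closed $3$-manifold groups \cite{MS}, and for groups
hyperbolic relative to subgroups of finite dimension \cite{Hu}.

Here we take up amalgams and HNN extensions. We show that the bound of Bell
and Dranishnikov holds with linear control for hyperbolic groups glued along
quasiconvex subgroups, and that for general groups no bound holds.

\medskip
\noindent
{\bf Theorem \ref{thm:graph}.}
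{\em Let $n\geq1$ and let $G$ be the fundamental group of a finite graph of
groups. Suppose that the vertex groups are hyperbolic of asymptotic dimension
at most $n$, and that each edge group is quasiconvex in the adjacent vertex
groups. Then
\[
\dAN G\leq n+1.
\]}

No acylindricity or flaring condition is assumed. The vertex groups may be
distorted in $G$, and $G$ may contain flats and Baumslag--Solitar subgroups.
The same method applies to extensions.

\medskip
\noindent
{\bf Theorem \ref{thm:ext}.}
{\em Let $1\to K\to G\to Q\to1$ be an exact sequence of finitely generated
groups, with $K$ non-elementary hyperbolic. Then
\[
\dAN G\leq \asdim K+\dAN Q.
\]}

In many cases these bounds give the exact dimension.

\medskip
\noindent
{\bf Corollary \ref{cor:values}.}
{\em A finite graph of finitely generated virtually free groups has
Assouad--Nagata dimension $2$, unless it is virtually free. The fundamental
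group of an $m$-fold iterated bundle of closed hyperbolic surfaces has
Assouad--Nagata dimension $2m$. All these groups, when infinite, have Hilbert
space compression $1$.}
\medskip

The first class contains all groups $F_k\rtimes F_l$ and all ascending HNN
extensions of $F_k$. Blufstein, Chepoi, Gui and Osajda
\cite[Question 5.1]{BCGO} ask whether groups acting geometrically on CAT(0)
$2$-complexes have finite Assouad--Nagata dimension. The corollary covers
those which split as graphs of finitely generated free groups; we do not
settle their question in general.

Hyperbolicity cannot be replaced by finiteness of the dimension.

\medskip
\noindent
{\bf Theorem \ref{thm:example}.}
{\em There is a finitely presented group $\Gamma$ with $\dAN\Gamma\leq3$ and
an HNN extension $G$ of $\Gamma$, along cyclic subgroups undistorted in
$\Gamma$, such that $\dAN G=\infty$.}
\medskip

We do not know whether quasiconvexity can be weakened to finite generation in
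Theorem \ref{thm:graph}.

\subsection{Proof outline}
By the Hurewicz theorem of \cite{BDLM} it is enough to cover, at scale $s$,
the part of the group lying over a ball of radius $s$ in the Bass--Serre
tree. As is done for annuli in \cite{JL,PS}, we use the path metric of a
somewhat larger slice, which agrees with the ambient metric at the scale in
question.

Root the slice at its central vertex space. From any point, travel along a
geodesic towards the edge space leading to the root, cross that edge space,
and repeat. Nearby paths may separate exponentially in the metrics of the
vertex spaces, but in the metric of the slice each crossing costs only an
additive constant. This is the mechanism behind Mitra's ladders \cite{Mit}.
As there are $O(s)$ crossings, all paths leaving a ball of radius $r\geq s$
pass through one set of bounded size within distance $O(r)$. We call this set
a funnel. Using the covers of the boundary due to Buyalo and Lebedeva
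\cite{BL}, we perturb the paths in $n$ ways, so that in every funnel one of
the $n$ families merges into a single path.

A Morse type argument then shows that the paths are almost radial; compare
the hyperbolicity criterion of Kapovich and Rafi \cite{KR}. As in Roe's proof
for hyperbolic groups \cite{Roe}, we cover annuli by projecting inwards, and
we obtain $n+1$ colours for the slice.

For an extension we apply the same construction to the kernel. What has to be
checked is that a geodesic of $K$ whose endpoints are close in $G$ is small in
$G$. For this we use centres of ideal triangles, as in Mosher's construction
of quasi-isometric sections \cite{Mos}.

\section{Preliminaries}

A connected graph is identified with its vertex set, equipped with the path
metric. We write $B(x,r)$ for the closed ball and $N_L(A)$ for the closed
$L$-neighbourhood of a set $A$.

\begin{Def}
The {\em $s$-components} of a subset $U$ of a metric space are the classes of
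the equivalence relation on $U$ generated by $d(x,y)\leq s$. We have
$\dAN X\leq n$ if there is $c$ such that, for every $s>0$, the space $X$ is a
union of $n+1$ sets whose $s$-components have diameter at most $cs$.
\end{Def}

For graphs it suffices to check this for large integers $s$, and $\dAN$ is a
quasi-isometry invariant. Trees have dimension at most $1$, and the dimension
is subadditive for products \cite{LS}. We use the following form of the
Hurewicz theorem.

\begin{Thm}[\cite{BDLM}]\label{thm:hur}
Let $\pi:X\to T$ be a Lipschitz map between connected graphs. Suppose that
there is $c$ such that, for all large integers $s$, the preimage of every ball
of radius $s$ is a union of $n+1$ sets whose $s$-components have diameter at
most $cs$. Then $\dAN X\leq n+\dAN T$.
\end{Thm}

We refer to \cite[III.H]{BH} for hyperbolic spaces. Let $(x|y)_e$ denote the
Gromov product. For an integer $\delta\geq1$, a graph is {\em
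$\delta$-hyperbolic} if, whenever $\gamma,\gamma'$ are geodesics from $e$ to
$x$ and $y$,
\[
d(\gamma(t),\gamma'(t))\leq\delta
\qquad\text{for all integers } 0\leq t\leq (x|y)_e .
\]
Each side of a geodesic $k$-gon, $k\geq3$, then lies within $(k-2)\delta$ of
the other sides. A set $E$ is {\em $\kappa$-quasiconvex} if all geodesics
between its points lie in $N_\kappa(E)$. The {\em hull} $H(A)$ of a set $A$ is
the union of all geodesics with endpoints in $A$. Thin quadrilaterals show
that $H(A)$ is $2\delta$-quasiconvex, and that
\begin{equation}\label{eq:hull}
a,b\in N_L(H(A))\quad\Longrightarrow\quad [a,b]\subset N_{L+4\delta}(H(A)).
\end{equation}

\begin{Thm}[\cite{BL}]\label{thm:BL}
If $K$ is an infinite hyperbolic group and $\bd K$ carries a visual metric,
then $\dAN\bd K=\dim\bd K=\asdim K-1$.
\end{Thm}

This is stated in \cite{BL} for the capacity dimension, which agrees with
$\dAN$ on bounded spaces.

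\begin{Lem}\label{lem:sphere}
Let $Z$ be a Cayley graph of a hyperbolic group of asymptotic dimension at
most $n$, where $n\geq1$. For every $\lambda$ there is a constant such that
each sphere in $Z$ is a union of $n$ sets whose $\lambda$-components have
diameter at most this constant.
\end{Lem}

\begin{proof}
We may assume that the group is infinite. Let $e$ be the centre and $t$ the
radius of the sphere, and let $\rho$ be a visual metric, comparable to
$\exp(-\varepsilon(\cdot|\cdot)_e)$. Every vertex $x$ lies within a uniform
distance of a geodesic ray from $e$; let $\xi_x$ be the endpoint of such a
ray. For $x,y$ on the sphere, $\min\{t,(\xi_x|\xi_y)_e\}$ differs from
$(x|y)_e=t-d(x,y)/2$ by at most a uniform constant.

Hence $d(x,y)\leq\lambda$ implies
$\rho(\xi_x,\xi_y)\leq\sigma:=c_1\exp(-\varepsilon t)$, with $c_1$ independent
of $t$. Conversely, for fixed $c$, the inequality
$\rho(\xi_x,\xi_y)\leq c\sigma$ bounds $d(x,y)$ independently of $t$. Now pull
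back, under $x\mapsto\xi_x$, the cover of the boundary at scale $\sigma$ given
by Theorem \ref{thm:BL}.
\end{proof}

\section{Trees of hyperbolic graphs}

Fix $n\geq1$ and finitely many $\delta$-hyperbolic Cayley graphs of groups of
asymptotic dimension at most $n$. We call these the {\em models}. Fix also
positive integers $\kappa$ and $\mu$. Unless stated otherwise, the constants
in this section depend only on these data.

\begin{Def}\label{def:tree}
A {\em tree of hyperbolic graphs} is a graph $X$ with a map $\pi$ onto the
vertices of a tree $T$, satisfying the following conditions.
\begin{enumerate}
\item Each {\em vertex space} $X_v=\pi^{-1}(v)$ spans a copy of a model. All
other edges join vertex spaces which are adjacent in $T$.
\item For adjacent $v,w$, the edges from $X_v$ to $X_w$ form a bijection
$\varphi_{vw}$ between nonempty $\kappa$-quasiconvex sets $E_{vw}\subset X_v$
and $E_{wv}\subset X_w$.
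\item For $a,b\in E_{vw}$, each geodesic of $X_w$ from $\varphi_{vw}(a)$ to
$\varphi_{vw}(b)$ lies within distance $\mu$ of each geodesic of $X_v$ from
$a$ to $b$. The distance is measured in the graph spanned by $X_v\cup X_w$.
\end{enumerate}
\end{Def}

The preimage of a subtree is a tree of hyperbolic graphs with the same data.

\begin{Ex}\label{ex:BS}
Let $G$ be as in Theorem \ref{thm:graph}, with Bass--Serre tree $T$. The usual
construction \cite{SW} gives a connected locally finite graph $X$ over $T$ on
which $G$ acts properly and cocompactly. Its vertex spaces are Cayley graphs
of the vertex groups and the sets $E_{vw}$ are cosets of the edge groups.
Quasiconvex subgroups are finitely generated and undistorted, so a geodesic in
an edge group gives uniform quasi-geodesics in both adjacent vertex spaces.
Condition (3) therefore follows from the Morse lemma.
\end{Ex}

For $x,y\in X_v$, the symbol $[x,y]$ always denotes a geodesic of $X_v$. Hulls
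are also taken in $X_v$.

\begin{Def}
A metric $d$ on $X$ is {\em $C_0$-admissible} if it is the path metric of a
graph obtained from $X$ by adding some edges (possibly none) inside vertex
spaces, and
\begin{equation}\label{eq:adm}
[x,y]\subset B(x,C_0\,d(x,y))
\end{equation}
for all $x,y$ in a common vertex space and all choices of $[x,y]$.
\end{Def}

\begin{Lem}\label{lem:shadow}
The path metric of $X$ is $C_0$-admissible for $C_0=\delta+\mu+1$.
\end{Lem}

\begin{proof}
We show by induction on $\ell$ that if $x,y\in X_v$ are joined by a path of
length $\ell$, then $[x,y]\subset B(x,C_0\ell)$. This is clear for
$\ell\leq1$.

Suppose that an interior vertex $x'$ of the path lies in $X_v$, and divides it
into paths of lengths $\ell_1,\ell_2\geq1$. Since $[x,y]$ is within $\delta$
of $[x,x']\cup[x',y]$, it lies in the ball about $x$ of radius
\[
\delta+\max\{C_0\ell_1,\ \ell_1+C_0\ell_2\}\leq C_0\ell .
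\]
Otherwise the path leaves $X_v$ at once for an adjacent space $X_w$. As $T$ is
a tree, it also returns from $X_w$. Apply the induction hypothesis to the
inner path of length $\ell-2$, and then condition (3). This gives the radius
$\mu+1+C_0(\ell-2)\leq C_0\ell$.
\end{proof}

We next construct $n$ families of paths in a single model $Z$ with a base
vertex $e$. Until the end of Lemma \ref{lem:local} all distances are measured
in $Z$, and we call $|x|=d(e,x)$ the {\em level} of $x$.

Apply Lemma \ref{lem:sphere} with $\lambda=4\delta$ to each sphere about $e$.
A {\em gate of colour $c$} is the $2\delta$-neighbourhood, within the sphere,
of a $4\delta$-component of the $c$-th set. Gates of the same colour are
disjoint, all gates have diameter at most some integer $M$, and each subset of
a sphere lying within $2\delta$ of one vertex of that sphere is contained in a
gate. Choose a {\em representative} in each gate, and put $D=M+\delta$.

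For $x\neq e$ choose a neighbour $x^-$ of level $|x|-1$. If $|x^-|$ is a
positive multiple of $D$ and $x^-$ lies in a gate of colour $c$, let $q_c(x)$
be the representative of that gate. Otherwise let $q_c(x)=x^-$. Thus $q_c$
lowers the level by one and moves points by at most $M+1$.

\begin{Lem}\label{lem:follow}
Let $\gamma$ be a geodesic from $e$ to $a$, and let $y_t$ be the vertex of
level $t$ in the $q_c$-orbit of $a$. Then $d(y_t,\gamma(t))\leq2D$. If $t<|a|$
is a positive multiple of $D$, then $d(y_{t+1}^-,\gamma(t))\leq\delta$.
\end{Lem}

\begin{proof}
For any $y$, the sequence $y,y^-,y^{--},\dots$ is a geodesic to $e$. For $y=a$
it is $\delta$-close to $\gamma$ at every level. The orbit follows it down to
the first positive multiple $t$ of $D$ below $|a|$, if there is one, and there
it jumps by at most $M$. So $d(y_t,\gamma(t))\leq D$, and hence
$(y_t|\gamma(t))_e\geq t-D/2$.

The geodesic $y_t,y_t^-,\dots$ is therefore $\delta$-close to $\gamma$ at
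levels at most $t-D/2$, and $2D$-close at the remaining levels. In particular
it is $\delta$-close at level $t-D$, and we can repeat the argument there.
\end{proof}

Let $E\subset Z$ be a $\kappa$-quasiconvex set containing $e$, and put
\[
\kappa_1=\kappa+2\delta+2D.
\]
A {\em stopped orbit} is the part of a $q_c$-orbit up to and including its
first vertex in $N_{\kappa_1}(E)$.

\begin{Lem}\label{lem:local}
There is a constant $L$ such that, for every nonempty $A\subset Z$ with hull
$H$, one of the following holds.
\begin{enumerate}
\item[(a)] All stopped orbits starting in $A$, of all colours, lie in
$N_L(H)$.
\item[(b)] There is a subset $F$ of a sphere about $e$, disjoint from $A$ and
of diameter at most $L$, such that every stopped orbit starting in $A$ reaches
$F$ and lies in $N_L(H)$ until then. For some colour $c$, all $q_c$-orbits
starting in $A$ meet $F$ in the same vertex.
\end{enumerate}
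If $A$ meets $E$, then {\rm(a)} holds.
\end{Lem}

\begin{proof}
Let $z$ be a vertex of $H$ of least level, and let $\zeta$ be a geodesic from
$e$ to $z$. Let $a\in A$ and $j=\lfloor(a|e)_z\rfloor$. The vertex of $[z,a]$
at distance $j$ from $z$ is within $\delta$ of $\zeta(|z|-j)$ and within
$2\delta$ of $H$. So $j\leq3\delta$, and
\[
(a|z)_e\geq|z|-4\delta .
\]
If $\gamma$ is a geodesic from $e$ to $a$, it follows that
\begin{equation}\label{eq:close}
d(\gamma(t),\zeta(t))\leq\delta\qquad\text{for }0\leq t\leq|z|-4\delta .
\end{equation}
Moreover every $\gamma(t)$ is within $\delta$ of either $[a,z]$ or $\zeta(t)$.
Together with Lemma \ref{lem:follow} this gives, for $m\geq4\delta$:
\begin{equation}\label{eq:near}
\text{orbit vertices of level at least $|z|-m$ lie in $N_{m+\delta+2D}(H)$.}
\end{equation}
Here and below we consider only orbits starting in $A$. Put $m_0=4\delta+D$.

Suppose first that $|z|>m_0$ and that no orbit has a vertex of level at least
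$|z|-m_0$ in $N_{\kappa_1}(E)$. Choose a multiple $t$ of $D$ with
$|z|-m_0\leq t<|z|-4\delta$. By Lemma \ref{lem:follow} and \eqref{eq:close},
the vertices $y_{t+1}^-$ of all the orbits lie within $2\delta$ of $\zeta(t)$.
They therefore lie in one gate, of colour $c$ say, and all $q_c$-orbits pass
through its representative. Let $F$ consist of the vertices of level $t$
within $2\delta+M$ of $\zeta(t)$. Then (b) holds, by \eqref{eq:near}.

In the remaining case we claim that
\[
d(z,E)\leq L_1:=\kappa_1+2D+\kappa+2\delta+m_0 .
\]
This is clear if $|z|\leq m_0$. Otherwise, by Lemma \ref{lem:follow}, some
geodesic $\gamma$ as above has a vertex $\gamma(t)$ within $\kappa_1+2D$ of
$E$, where $t\geq|z|-m_0$. Since $e\in E$, all earlier vertices of $\gamma$
are within $\kappa_1+2D+\kappa+\delta$ of $E$. One of them is
$\gamma(|z|-m_0)$, which is within $m_0+\delta$ of $z$ by \eqref{eq:close}.
This proves the claim.

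Choose $e'\in E$ with $d(z,e')\leq L_1$, and put $m_1=L_1+\delta+1$. Suppose
that $t=|z|-m_1\geq0$. Then $\zeta(t)$ is more than $\delta$ away from
$[z,e']$, so it is within $\delta$ of $[e,e']$ and within $\kappa+\delta$ of
$E$. By \eqref{eq:close} and Lemma \ref{lem:follow}, the vertex of level $t$
of each orbit lies in $N_{\kappa_1}(E)$. Hence all vertices of all stopped
orbits have level at least $|z|-m_1$. This is trivially true also when
$|z|<m_1$. Now \eqref{eq:near} gives (a).

Finally, a stopped orbit starting in $A\cap E$ consists of one vertex. It
cannot reach a set disjoint from $A$, so (b) fails if $A$ meets $E$.
\end{proof}

\begin{Def}\label{def:funnel}
Let $Y$ be a connected graph with base vertex $o$. Let $p_1,\dots,p_n:Y\to Y$
be maps which fix $o$ and all of whose orbits reach $o$. The {\em $c$-orbit}
of $x$ is the sequence $x,p_c(x),p_c^2(x),\dots$. For $C\geq1$ and an integer
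$s\geq1$, we say that the maps are {\em $(C,s)$-funnelled} if they move points
by at most $s$, and for every $x\in Y$ and $r\geq s$ there is a set $F$, called
a {\em funnel} for $B(x,r)$, such that:
\begin{enumerate}
\item[(F1)] $F$ has diameter at most $s$ and contains at most one vertex of
each orbit;
\item[(F2)] every orbit starting in $B(x,r)$, of any colour, is in $F$ at some
positive time, and stays in $B(x,Cr)$ up to and including that time;
\item[(F3)] for some $c$, all $c$-orbits starting in $B(x,r)$ meet $F$ in the
same vertex.
\end{enumerate}
\end{Def}

\begin{Thm}\label{thm:funnel}
For every $C_0$ there are constants $C$ and $s_0$ with the following property.
Let $Y$ be a tree of hyperbolic graphs over a rooted tree of height at most
$h$, and let $d$ be a $C_0$-admissible metric on $Y$. Then $(Y,d)$ carries $n$
maps which are $(C,s)$-funnelled for every integer $s\geq\max\{h,s_0\}$.
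\end{Thm}

\begin{proof}
If $v$ is not the root, let $v^+$ be its parent, and put $E_v=E_{vv^+}$ and
$\varphi_v=\varphi_{vv^+}$. If $v$ is the root, choose $o\in Y_v$, and put
$E_v=\{o\}$ and $\varphi_v(o)=o$. In each $Y_v$ choose a base vertex in $E_v$
and define the maps $q_c$ with respect to it. In this proof neighbourhoods are
taken in the vertex spaces, and balls are taken in the metric $d$.

For $x\in Y_v$ put
\[
p_c(x)=
\begin{cases}
q_c(x) & \text{if } x\notin N_{\kappa_1}(E_v),\\
\varphi_v(x') & \text{otherwise,}
\end{cases}
\]
where $x'$ is a chosen point of $E_v$ nearest to $x$ in $Y_v$. So an orbit is
a succession of stopped orbits in vertex spaces which approach the root, and
it ends at $o$. It has at most one vertex of each level in each vertex space.
Let $s_0$ be an integer larger than $L$, $M+1$ and $\kappa_1+1$.

Fix $s\geq\max\{h,s_0\}$ and a ball $B=B(x,r)$ with $r\geq s$. Since $B$ is
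connected, $\pi(B)$ is a subtree, and over each edge of $\pi(B)$ there is an
edge with both ends in $B$. Put $L'=L+\kappa_1$. Working from the leaves to
the root, define possibly empty sets
\[
A_v=(B\cap Y_v)\ \cup \bigcup_{w:\ w^+=v}
\varphi_w\bigl(E_w\cap N_{L'}(H_w)\bigr),
\qquad H_v=H(A_v).
\]
We claim that $H_v\subset B(x,t_v)$, where
\[
t_v=(2C_0+1)r+2\delta+(L'+6\delta+\mu)\bigl(h-\operatorname{depth}(v)\bigr).
\]

Assume the claim for the children of $v$. By \eqref{eq:adm}, a geodesic
between two points of $B\cap Y_v$ lies in $B(x,(2C_0+1)r)$. By \eqref{eq:hull}
and Definition \ref{def:tree}(3), a geodesic between two points contributed to
$A_v$ by the same child $w$ lies in $B(x,t_w+L'+4\delta+\mu)$. Both radii are
at most $t_v-2\delta$.

A child can contribute only if it, or one of its descendants, belongs to
$\pi(B)$. So if $v\notin\pi(B)$, at most one child contributes. If
$v\in\pi(B)$, then each contributing child $w$ belongs to $\pi(B)$, and its
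contribution contains a point of $B$. In both cases any two points of $A_v$
are joined by a chain of at most three geodesics of the two kinds above. The
claim follows since quadrilaterals are $2\delta$-thin. As $h\leq r$, there is
a constant $C$ such that
\begin{equation}\label{eq:small}
N_{L'}(H_v)\subset B(x,Cr)\qquad\text{for all }v .
\end{equation}

We now follow the orbits starting in $B$. Suppose that the first vertex of an
orbit in $Y_w$ belongs to $A_w$, and that Lemma \ref{lem:local}(a) holds for
$A_w$. Then the orbit stays in $N_L(H_w)$ until it stops, and its next vertex
belongs to $A_{w^+}$. If $w$ is the root, the next vertex is
$o\in N_{L'}(H_w)$.

Let $v_*$ be the vertex of $\pi(B)$ nearest to the root. For every other
$w\in\pi(B)$ the set $A_w$ meets $E_w$, so (a) holds there. Hence the first
vertex in $Y_{v_*}$ of each orbit starting in $B$ belongs to $A_{v_*}$. Move
from $v_*$ towards the root for as long as (a) holds. If we come to a vertex
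at which (a) fails, let $F$ be the set given there by (b). If we do not, let
$F=\{o\}$. In both cases (F1) and (F3) hold. Condition (F2) follows from
\eqref{eq:small}; the time is positive because in the first case $F$ is
disjoint from $A_v$, and in the second case $o$ is fixed.
\end{proof}

\section{Assouad--Nagata dimension of graphs of groups and extensions}

We first turn funnels into covers.

\begin{Thm}\label{thm:cover}
If a connected graph $Y$ carries $n$ maps which are $(C,s)$-funnelled, then
$Y$ is a union of $n+1$ sets whose $s$-components have diameter at most $C's$,
where $C'$ depends only on $C$ and $n$.
\end{Thm}

\begin{proof}
Fix a colour $c$. Until the last paragraph all orbits are $c$-orbits. We begin
with two observations, valid for $r\geq s$.

(i) {\em If $w$ lies on the orbit of $z$ and $d(z,w)\leq r$, then the part of
the orbit between $z$ and $w$ lies in $B(z,Cr)$.} Indeed, the orbit of $w$
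meets a funnel for $B(z,r)$. By (F1) it does so in the only vertex of the
orbit of $z$ which lies in that funnel. Now apply (F2) to the orbit of $z$.

(ii) {\em If $d(x,y)\leq r$ and $z$ is a vertex of the orbit of $x$ with
$d(x,z)>Cr$, then $z$ is within $2Cs$ of the orbit of $y$.} To see this, let
$x_1,y_1$ be the vertices in which the two orbits meet a funnel for $B(x,r)$.
Then $d(x_1,y_1)\leq s$, and $z$ comes after $x_1$. Using funnels for the balls
$B(x_j,s)$, define $x_{j+1},y_{j+1}$ in the same way. The times in (F2) are
positive, so $z$ lies between $x_j$ and $x_{j+1}$ for some $j$. Then
$d(z,y_j)\leq Cs+s$.

Put $C_1=164C^3$. We claim that the orbit of any vertex $x$ lies within $C_1s$
of any geodesic $\alpha$ from $x$ to $o$. Let $z$ be a vertex of the orbit
whose distance $\Delta$ from $\alpha$ is maximal, and suppose that
$\Delta>C_1s$. Let $x'$ be the last vertex before $z$ at distance at least
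$2\Delta$ from $z$, or $x$ if there is none. Let $z'$ be the first vertex
after $z$ at distance at least $2\Delta$ from $z$, or $o$ if there is none.
Both are within $2\Delta+s$ of $z$.

Go from $x'$ to a nearest point of $\alpha$, follow $\alpha$ to a point
nearest to $z'$, and go to $z'$. This path has length at most $10\Delta$ and
stays at distance at least $\Delta$ from $z$. Put
$r=\lfloor\Delta/2C\rfloor$, so that $r\geq s$ and $r\geq\Delta/4C$. Choose
vertices
\[
x'=y_0,\ y_1,\ \dots,\ y_k=z',\qquad k\leq41C,
\]
on the path with $d(y_j,y_{j+1})\leq r$.

The orbit of each $y_j$ contains a vertex $z_j$ with $d(z,z_j)\leq2Csj$. For
$j=0$ take $z_0=z$. Given $z_j$, we have $2Csj\leq82C^2s<\Delta/2$. Hence
$d(y_j,z_j)>\Delta/2\geq Cr$, and (ii) provides $z_{j+1}$. Now $z'$ lies
between $z$ and $z_k$ on the orbit of $z$, so (i) gives
\[
\Delta\leq d(z,z')\leq82C^3s .
\]
This contradiction proves the claim.

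Put $f(x)=d(o,x)$. By the claim, every vertex $z$ on the orbit of $x$
satisfies
\begin{equation}\label{eq:radial}
d(x,z)\leq f(x)-f(z)+2C_1s .
\end{equation}

Let $Y^c$ be the set of vertices $x$ such that some funnel for $B(x,s)$
satisfies (F3) with colour $c$. For $a,\ell\geq0$ consider
\[
W=\{x\in Y^c:\ a\leq f(x)\leq a+\ell\}.
\]
Label $x\in W$ by the first vertex of its orbit at which $f<a-Cs$, or by $o$
if there is none. Suppose that $x,y\in W$ and $d(x,y)\leq s$. Their orbits
merge without leaving $B(x,Cs)$, where $f\geq a-Cs$, so $x$ and $y$ have the
same label. The value of $f$ at a label is at least $a-(C+1)s$. By
\eqref{eq:radial}, the $s$-components of $W$ therefore have diameter at most
\begin{equation}\label{eq:band}
2\ell+2(C+1+2C_1)s .
\end{equation}

The sets $Y^1,\dots,Y^n$ cover $Y$. Let $I_c$ be the set of integers whose
residue modulo $2ns$ lies in $[(2c-2)s,(2c-1)s)$, and put
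\[
U_c=Y^c\setminus f^{-1}(I_c)\quad(1\leq c\leq n),
\qquad
U_0=\bigcup_{c=1}^n\bigl(Y^c\cap f^{-1}(I_c)\bigr).
\]
These $n+1$ sets cover $Y$. The intervals making up the complement of $I_c$
are more than $s$ apart, and so are all the intervals making up
$I_1,\dots,I_n$. Since $f$ is $1$-Lipschitz, each $s$-component of each $U_i$
is contained in an $s$-component of a set $W$ with $\ell\leq2ns$. The theorem
follows from \eqref{eq:band}.
\end{proof}

\begin{Thm}\label{thm:graph}
Let $n\geq1$ and let $G$ be the fundamental group of a finite graph of groups.
Suppose that the vertex groups are hyperbolic of asymptotic dimension at most
$n$, and that each edge group is quasiconvex in the adjacent vertex groups.
Then $\dAN G\leq n+1$.
\end{Thm}

\begin{proof}
Let $\pi:X\to T$ be as in Example \ref{ex:BS}, so that $G$ is quasi-isometric
to $X$. Let $v$ be a vertex of $T$ and let $s$ be a large integer. Put
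\[
Y'=\pi^{-1}(B(v,s)),\qquad Y=\pi^{-1}(B(v,2s)),
\]
and give $Y$ its own path metric $d_Y$. Then $Y$ is a tree of hyperbolic
graphs over a rooted tree of height at most $2s$. By Lemma \ref{lem:shadow},
$d_Y$ is admissible with a constant independent of $v$ and $s$. By Theorems
\ref{thm:funnel} and \ref{thm:cover}, $Y$ is a union of $n+1$ sets whose
$2s$-components for $d_Y$ have $d_Y$-diameter at most $2C's$, where $C'$ is
independent of $v$ and $s$.

Intersect these sets with $Y'$. If $x,y\in Y'$ and $d_X(x,y)\leq s$, then a
geodesic of $X$ between them lies in $Y$, because $\pi$ is $1$-Lipschitz. Thus
$d_Y(x,y)\leq s$. Since also $d_X\leq d_Y$, the $s$-components of the
intersections for $d_X$ have $d_X$-diameter at most $2C's$. Theorem
\ref{thm:hur} gives $\dAN X\leq n+\dAN T\leq n+1$.
\end{proof}

We turn to extensions. Let $K$ be a non-elementary hyperbolic normal subgroup
of a finitely generated group $G$. Choose a finite symmetric generating set of
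$G$ which contains one of $K$, so that the left-invariant word metrics satisfy
$d_G\leq d_K$ on $K$.

\begin{Lem}\label{lem:kernel}
There is $C_2$ such that, for all $x,y\in K$, every geodesic of $K$ from $x$
to $y$ lies in the $d_G$-ball of radius $C_2\,d_G(x,y)$ about $x$.
\end{Lem}

\begin{proof}
The action of $G$ on $K$ by conjugation induces an action on $\bd K$, whose
restriction to $K$ is the usual one. For each triple $\tau$ of distinct points
of $\bd K$ choose a centre $m(\tau)\in K$, that is, a vertex uniformly close
to the three sides of an ideal triangle with vertices $\tau$. Centres are
coarsely unique and are coarsely preserved by quasi-isometries. So there is
$b$ such that
\[
d_K\bigl(m(k\tau),k\,m(\tau)\bigr)\leq b,
\qquad
d_K\bigl(m(a\tau),a\,m(\tau)a^{-1}\bigr)\leq b
\]
for all $\tau$, all $k\in K$ and all generators $a$ of $G$.

Choose a geodesic $I(\tau,\tau')$ of $K$ from $m(\tau)$ to $m(\tau')$. By the
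Morse lemma, $I(a\tau,a\tau')$ is uniformly close to $aI(\tau,\tau')a^{-1}$.
It is therefore within a uniform $d_G$-distance $b_1$ of $aI(\tau,\tau')$.
Induction on the word length $|g|$ of $g\in G$, using left invariance, gives
\begin{equation}\label{eq:flow}
I(g\tau,g\tau')\subset N_{b_1|g|}\bigl(gI(\tau,\tau')\bigr)
\end{equation}
in the metric $d_G$.

Fix one triple $\tau$. The finitely many geodesics $I(\tau,a\tau)$ lie in a
$d_K$-ball of some radius $b_2$ about $1$. We may assume that $x=1$ and
$y=a_1\cdots a_\ell$, where $\ell=d_G(x,y)\geq1$. Put $g_i=a_1\cdots a_i$ and
$g_0=1$. By \eqref{eq:flow}, each geodesic
\[
I(g_{i-1}\tau,g_i\tau)=I(g_{i-1}\tau,g_{i-1}a_i\tau),\qquad 1\leq i\leq\ell,
\]
lies in the $d_G$-ball of radius $(b_1+1)\ell+b_2$ about $1$. These geodesics
form a path from $m(\tau)$ to $m(y\tau)$, and these two points are within
$d_K$-distance $b+b_2$ of $1$ and $y$ respectively. Adding two short sides and
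a geodesic from $1$ to $y$, we obtain a geodesic polygon with $\ell+3$ sides.
The last side lies within $(\ell+1)\delta$ of the others, and the lemma
follows.
\end{proof}

\begin{Thm}\label{thm:ext}
Let $1\to K\to G\to Q\to1$ be an exact sequence of finitely generated groups,
with $K$ non-elementary hyperbolic. Then $\dAN G\leq\asdim K+\dAN Q$.
\end{Thm}

\begin{proof}
Put $n=\asdim K\geq1$ and fix an integer $s\geq1$. Define a graph $Y$ with
vertex set $K$ by joining two distinct vertices whenever they lie on a common
geodesic of $K$ whose endpoints are at $d_G$-distance at most $s$. Then $Y$
contains the Cayley graph of $K$. Distinct vertices with $d_G(x,y)\leq s$ are
adjacent, and by Lemma \ref{lem:kernel} adjacent vertices satisfy
$d_G(x,y)\leq2C_2s$.

Suppose that $d_Y(x,y)=r\geq1$. Then $x$ and $y$ are joined by a chain of $r$
geodesics of $K$, each of which spans a complete subgraph of $Y$. Any geodesic
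of $K$ from $x$ to $y$ lies within $\delta r$ of this chain, and hence in the
$d_Y$-ball of radius $(\delta+1)r$ about $x$. So $d_Y$ is a
$(\delta+1)$-admissible metric on the Cayley graph of $K$, regarded as a tree
of hyperbolic graphs over a single vertex.

By Theorems \ref{thm:funnel} and \ref{thm:cover}, $Y$ is a union of $n+1$ sets
whose $s_0$-components have $d_Y$-diameter at most $C's_0$. Neither $s_0$ nor
$C'$ depends on $s$. The $s$-components of these sets for $d_G$ have
$d_G$-diameter at most $2C_2C's_0s$. Thus $\dAN(K,d_G)\leq n$.

Give $Q$ the quotient generating set. The preimage in $G$ of a ball of radius
$s$ in $Q$ lies within distance $s$ of a coset of $K$. Map each of its points
to a nearest point of this coset, and pull back a cover of the coset at scale
$3s$. This verifies the hypothesis of Theorem \ref{thm:hur}.
\end{proof}

\begin{Cor}\label{cor:values}
A finite graph of finitely generated virtually free groups has
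Assouad--Nagata dimension $2$, unless it is virtually free. The fundamental
group of an $m$-fold iterated bundle of closed hyperbolic surfaces has
Assouad--Nagata dimension $2m$. All these groups, when infinite, have Hilbert
space compression $1$.
\end{Cor}

\begin{proof}
Finitely generated subgroups of virtually free groups are quasiconvex, so in
the first case Theorem \ref{thm:graph} applies with $n=1$. The group is
finitely presented, so it is virtually free if its asymptotic dimension is at
most $1$ \cite{Gen}. In the second case, repeated use of Theorem \ref{thm:ext}
gives the upper bound $2m$. The total space is a closed aspherical
$2m$-manifold, and so its fundamental group has asymptotic dimension at least
$2m$ \cite{Gr}. The last assertion follows from \cite{Gal}.
\end{proof}

\section{An HNN extension of infinite dimension}

As in the wreath products of \cite{Now,BDL}, the obstruction in our example is
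a large supply of short commuting elements.

\begin{Thm}\label{thm:example}
There is a finitely presented group $\Gamma$ with $\dAN\Gamma\leq3$ and an HNN
extension $G$ of $\Gamma$, along cyclic subgroups undistorted in $\Gamma$,
such that $\dAN G=\infty$.
\end{Thm}

\begin{proof}
Let $\Gamma$ be Baumslag's group modulo $2$,
\[
\Gamma=\mathbb F_2[x,x^{-1},(1+x)^{-1}]\rtimes\langle t,u\rangle,
\qquad \langle t,u\rangle\cong\Z^2,
\]
where $t$ and $u$ act as multiplication by $x$ and $1+x$. By \cite{BNW},
$\Gamma$ is finitely presented and has the following Cayley graph. Take three
$3$-regular trees, each with a fixed end and a corresponding height function.
The vertices are the triples $(x_1,x_2,x_3)$ whose heights have sum $0$. Along
an edge one coordinate takes a step towards the fixed end and another takes a
step away from it.

This graph is undistorted in the product of the trees. Indeed, suppose that
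$d(x_i,y_i)\leq R$ for $i=1,2,3$. Move $x_1$ to $y_1$ and then $x_2$ to $y_2$,
compensating each step in the third coordinate. That coordinate now has the
height of $y_3$ and is within $3R$ of it. Move it to $y_3$, first towards the
fixed end and then away from it. Compensate by moving the first coordinate
away from its fixed end and back along the same path. This takes at most $5R$
steps in all. Hence $\dAN\Gamma\leq3$.

The subgroup $\langle t\rangle$ is undistorted, as $\Gamma$ retracts onto
$\Z^2$. Put
\[
G=\langle\Gamma,b\mid btb^{-1}=t^2\rangle .
\]
Let $a\in\Gamma$ be the element $1$ of the ring, and use the generators
$a,t,u,b$. Fix $m\geq1$ and put $D=2^m$. For $0\leq j<D$, binary expansion
shows that $t^j$ has length at most $3m$. So the elements $a_j=t^jat^{-j}$
have length at most $7m$. They form a basis of a subgroup $W\cong(\Z/2)^D$,
which we regard as a Hamming cube.

Suppose that $\dAN G\leq N-1$, and take $s=14m$. Then $G$ is a union of $N$
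sets whose $s$-components have diameter $O(m)$. They therefore have at most
$2^{cm}$ elements, with $c$ independent of $m$. One of the $N$ sets contains
at least $2^D/N$ elements of $W$. Let $U_i$ be the nonempty intersections of
its $s$-components with $W$, and let $V_i$ be the Hamming $1$-neighbourhood of
$U_i$. Points at Hamming distance at most $2$ are at distance at most $s$ in
$G$, so the sets $V_i$ are disjoint. Also $|V_i|\leq2^{(c+2)m}$.

The set $V_i$ spans at least $D|U_i|/2$ edges of the cube. By the
edge-isoperimetric inequality for the cube \cite{Har}, it spans at most
$\frac12|V_i|\log_2|V_i|$ edges. Therefore
\[
2^D\geq\sum_i|V_i|\geq\frac{D}{(c+2)m}\sum_i|U_i|
\geq\frac{2^m}{(c+2)m}\cdot\frac{2^D}{N},
\]
which is impossible for large $m$.
\end{proof}

\end{document}
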